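\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The smallest parts function and the heat equation]
{The smallest parts function modulo primes and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each prime $\ell\geq 5$, Ahlgren and Kim attached to Andrews' smallest
parts function a $q$-series which is congruent modulo $\ell$ to a cusp form of
weight $\ell+1$ on $\SL_2(\Z)$. We give a short elementary proof of their
theorem. It uses no harmonic Maass forms, Rankin--Cohen brackets or holomorphic
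projection. Instead, the cusp form is read off from one Taylor coefficient of a
solution to a heat equation. Garvan's theorem on the smallest parts function
modulo $\ell$ follows.
\end{abstract}

\maketitle

\section{Introduction}

Andrews' function $\spt(n)$ counts the occurrences of the smallest part, summed
over all partitions of $n$; we set it equal to zero off the positive integers.
Andrews \cite{And} discovered that
\begin{equation}\label{eq:cong}
\spt\pfrac{\ell n+1}{24}\equiv 0\pmod \ell\qquad\text{for all } n
\end{equation}
when $\ell=5$, $7$ or $13$. To study other primes one combines $\spt$ with the
partition function $p(n)$. With $q:=e^{2\pi iz}$, put
\begin{align*}
f=\sum a(n)q^{\frac n{24}}
&:=-\sum_{n\geq-1}\left(12\spt\pfrac{n+1}{24}+np\pfrac{n+1}{24}\right)q^{\frac n{24}}\\
&\phantom{:}=q^{-\frac1{24}}\left(1-35q-130q^2-\cdots\right).
\end{align*}

Throughout, $\ell\geq 5$ is prime. We write $M_k$ and $S_k$ for the modular
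forms and cusp forms of weight $k$ on $\SL_2(\Z)$ with rational $\ell$-integral
coefficients, and a bar denotes reduction modulo $\ell$. Let
$\eta:=q^{1/24}\prod_{n\geq1}(1-q^n)$, and let $r_\ell$ be the least positive
residue of $-\ell$ modulo $24$. The congruences \eqref{eq:cong} are the cases
of the next result \cite[Corollary 4.2]{Gar2} in which the space on the right
is zero.

\begin{theorem}[Garvan]\label{thm:garvan}
For every prime $\ell\geq5$,
\[
\sum\overline{\spt\pfrac{\ell n+1}{24}}\,q^{\frac n{24}}
\in\overline\eta^{\,r_\ell}\,\overline M_{\frac{\ell-r_\ell}2+1}.
\]
\end{theorem}

Ahlgren and Kim \cite{AK} derived this from a result about the series
\[
f_\ell:=\eta\left(f-\pfrac{-24}{\ell}\Theta^{\frac{\ell-1}2}f\right),
\qquad \Theta:=\frac1{2\pi i}\frac{d}{dz}.
\]
The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Ahlgren--Kim]\label{thm:main}
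For every prime $\ell\geq 5$, we have $\overline{f_\ell}\in\overline S_{\ell+1}$.
\end{theorem}

A second consequence drawn in \cite{AK} is the following.

\begin{theorem}[Ahlgren--Kim]\label{thm:density}
If \eqref{eq:cong} holds, then $\overline{f_\ell}=0$. The primes $\ell$ for
which \eqref{eq:cong} holds have density zero.
\end{theorem}

With this criterion, Ahlgren and Kim checked by computer that $5$, $7$ and $13$
are the only such primes below $10^{11}$. We do not repeat that computation;
in a recent preprint, Rolen \cite{Rol} removes the bound altogether.

The proof of Theorem~\ref{thm:main} in \cite{AK} reduces modulo $\ell$ a family
of identities stated by Zagier \cite[\S6]{Zag3}. Behind these identities lie
the completion of $f$ to a harmonic Maass form \cite{Bri1} and the holomorphic
projection of its Rankin--Cohen brackets with $\eta$, which is evaluated by
the formulas of Mertens \cite{Mer}. Wang's recent generalization \cite{Wang}
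uses the same tools. Garvan's proof of Theorem~\ref{thm:garvan} also depends on
the harmonic Maass form, and works at level $\ell$.

Our proof never uses a transformation law for $f$. All that it takes from the
theory of partitions is Andrews' Lambert series for $\spt$, on which the
earlier proofs rest as well. There are three steps. Liouville's theorem shows
that a Lambert series in an extra variable $u$ satisfies a heat equation. After
we subtract a solution of the homogeneous equation built from $f$ and multiply
by a Gaussian, the equation becomes a recursion which makes every coefficient
a modular form of level one. Finally, Fermat's little theorem identifies
$f_\ell$ in the coefficient of $u^\ell$.

Several of these ideas have a history. The heat equation is the rank-crank PDE
of Atkin and Garvan \cite{AG}; the proof which we include follows the
elliptic-function viewpoint of \cite{BZ, Zwe}. Garvan \cite{Gar1} combined
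consequences of this equation with Fermat's little theorem for small $\ell$.
Bringmann, Garvan and Mahlburg \cite{BGM} used the equation for all $\ell$, and
obtained a version of Theorem~\ref{thm:garvan} with sums of forms of weights up
to about $\ell^2/2$. The series which we subtract is the Cohen--Kuznetsov
series of $f$, and the Gaussian factor is a standard device for such series
(see \cite{Zag1}). Related work on the rank generating function and its
differential equation appears in \cite{Bri2, BPI, JJ}, and we claim no priority
for the characteristic zero statement in Proposition~\ref{prop:modular}. Our
contribution is the observation that these devices lead directly to $f_\ell$
and to the weight $\ell+1$.

Section~\ref{sec:back} collects classical facts and proves the heat equation,
and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. For completeness,
the last two sections deduce Theorems~\ref{thm:garvan} and~\ref{thm:density}
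by arguments from \cite{AK, Wang}.

\section{Background}\label{sec:back}

Set $D:=24\Theta$, so that $Dq^{n/24}=nq^{n/24}$. For even $k\geq2$ let $B_k$
be the Bernoulli number and let
$E_k:=1-\frac{2k}{B_k}\sum_{n,d\geq1}d^{k-1}q^{nd}$. Write $M_k(\Q)$ for the
modular forms of weight $k$ on $\SL_2(\Z)$ with rational coefficients; this
space contains $E_k$ when $k\geq4$. We have (see \cite[\S\S2, 5]{Zag2})
\begin{equation}\label{eq:deriv}
D\eta=E_2\eta,\qquad DE_2=2(E_2^2-E_4),\qquad
(D-2kE_2)M_k(\Q)\subseteq M_{k+2}(\Q).
\end{equation}
By the congruences of von Staudt--Clausen and Kummer \cite[Chapter 15]{IR}, the
numbers $B_2,B_4,\dots,B_{\ell-3}$ are $\ell$-integral, and
\begin{equation}\label{eq:bern}
\ell B_{\ell-1}\equiv-1,\qquad \frac{B_{\ell+1}}{\ell+1}\equiv\frac{B_2}2,
\qquad\text{whence}\qquad E_{\ell+1}\equiv E_2\pmod\ell.
\end{equation}

The theta function
\[
\theta(u):=\sinh u\prod_{n\geq1}\frac{(1-e^{2u}q^n)(1-e^{-2u}q^n)}{(1-q^n)^2}
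\]
has simple zeros at the points of $\Lambda:=\pi i(\Z+\Z z)$ and no others, and
\begin{equation}\label{eq:thetashift}
\theta(u+\pi i)=-\theta(u),\qquad \theta(u+\pi iz)=-q^{-1/2}e^{-2u}\theta(u).
\end{equation}
Expanding the logarithm of the product gives the classical formula
\[
\theta(u)=u\exp\Biggl(\,\sum_{k\geq2\text{ even}}\frac{B_kE_k}{k}\frac{(2u)^k}{k!}\Biggr).
\]
The term $k=2$ is $E_2u^2/6$, and all the other $E_k$ are modular. Hence
\begin{equation}\label{eq:thetaexp}
\theta(u)^{-3}=e^{-E_2u^2/2}\sum_{k\geq0\text{ even}}s_ku^{k-3}
\qquad\text{with } s_k\in M_k(\Q).
\end{equation}

Our Lambert series is the odd meromorphic function
\[
A(u):=\sum_{n\in\Z}\frac{(-1)^nq^{3n^2/2}}{\sinh(u+\pi inz)}.
\]
Near $u=0$, pairing the terms $\pm n$ and expanding in geometric series gives
\[
A(u)=\frac1{\sinh u}
-4\sum_{\substack{n,t\geq1\\ t\text{ odd}}}(-1)^nq^{\frac{n(3n+t)}2}\sinh tu.
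\]
Thus $A(u)=u^{-1}+\sum_{j\geq1\text{ odd}}A_ju^j/j!$, where
\begin{equation}\label{eq:Aj}
A_j=(2-2^{j+1})\frac{B_{j+1}}{j+1}
-4\sum_{\substack{n,t\geq1\\ t\text{ odd}}}(-1)^nt^jq^{\frac{n(3n+t)}2}.
\end{equation}
Andrews' formula \cite[Theorem 4]{And} states that
\[
\prod_{n\geq1}(1-q^n)\sum_{n\geq1}\spt(n)q^n
=\sum_{n\geq1}\frac{nq^n}{1-q^n}
+\sum_{n\geq1}\frac{(-1)^nq^{\frac{n(3n+1)}2}(1+q^n)}{(1-q^n)^2}.
\]
The two sums on the right are $\frac1{24}(1-E_2)$ and $-\frac14(A_1+\frac16)$.
Since $f=-12\sum\spt(n)q^{n-1/24}-D(1/\eta)$ and $D(1/\eta)=-E_2/\eta$, the
formula can be written as
\begin{equation}\label{eq:andrews}
A_1=\tfrac13\eta f-\tfrac12E_2.
\end{equation}

We now prove the rank-crank PDE. Write $\partial:=\partial/\partial u$, let $D$
act with $u$ held fixed, and define the heat operator $H:=\partial^2+D$.

\begin{lemma}[Atkin--Garvan]\label{lem:heat}
We have $H(A/\eta)=2\eta^{-1}\theta^{-3}$.
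\end{lemma}

\begin{proof}
For a function $\phi(u,z)$, set
$T\phi(u,z):=-q^{-3/2}e^{-6u}\phi(u+\pi iz,z)$. The chain rule gives
$\partial T=T(\partial-6)$ and $DT=T(D+12\partial-36)$, so $T$ commutes with
$H$. Put $v_n:=u+\pi inz$. Shifting $n$ by one in the sum for $TA$, we get
\[
TA-A=\sum_{n\in\Z}(-1)^nq^{\frac{3n^2}2}\,\frac{e^{-6v_n}-1}{\sinh v_n}
=-2\sum_{t=1,3,5}e^{-tu}q^{-\frac{t^2}{24}}\sum_{n\in\Z}(-1)^nq^{\frac{(6n-t)^2}{24}}.
\]
By the pentagonal number theorem and the substitution $n\mapsto1-n$, the inner
sum equals $\eta$, $0$, $-\eta$ for $t=1$, $3$, $5$ respectively. Since $H$
annihilates $e^{-tu}q^{-t^2/24}$, it follows that $T$ fixes $H(A/\eta)$.
Moreover, $H(A/\eta)$ changes sign under $u\mapsto u+\pi i$, and its poles lie
in $\Lambda$ and have order at most three. By \eqref{eq:thetashift}, the
product $\theta^3H(A/\eta)$ is therefore entire and $\Lambda$-periodic in $u$,
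and so is independent of $u$. Letting $u\to0$ shows that its value is $2/\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From here on we work with formal Laurent series in $u$ whose coefficients are
$q$-series. The series
\[
K(u):=\sum_{i\geq0}(-D)^if\,\frac{u^{2i+1}}{(2i+1)!}
\]
satisfies $\partial^2K=-DK$, that is, $HK=0$. Define $h_0,h_2,h_4,\dots$ by
\begin{equation}\label{eq:hdef}
h(u)=\sum_{k\geq0\text{ even}}h_ku^{k-1}
:=e^{E_2u^2/2}\left(A(u)-\tfrac13\eta K(u)\right).
\end{equation}

\begin{proposition}\label{prop:modular}
For every even $k\geq0$ we have $h_k\in M_k(\Q)$.
\end{proposition}

\begin{proof}
Clearly $h_0=1$, and \eqref{eq:andrews} says that $h_2=0$. Let
$G:=\eta^{-1}e^{-E_2u^2/2}$, so that $Gh=A/\eta-K/3$. By Lemma~\ref{lem:heat}
and \eqref{eq:thetaexp},
\[
H(Gh)=2G\sum s_ku^{k-3}.
\]
On the other hand $\partial G=-E_2uG$, and \eqref{eq:deriv} gives
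$HG=(E_4u^2-2E_2)G$. The product rule then yields
\[
H(Gh)=G\left(\partial^2h+Dh-2E_2\,\partial(uh)+E_4u^2h\right).
\]
Cancelling $G$ and comparing the coefficients of $u^{k-1}$, we obtain
\begin{equation}\label{eq:rec}
k(k+1)h_{k+2}=2s_{k+2}-(D-2kE_2)h_k-E_4h_{k-2}\qquad(k\geq2).
\end{equation}
The proposition follows from \eqref{eq:deriv} by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Euler's criterion,
\begin{equation}\label{eq:fl}
f_\ell\equiv\eta\left(f-(-D)^{\frac{\ell-1}2}f\right)
\equiv\eta\sum\left(1-\pfrac{-n}\ell\right)a(n)q^{\frac n{24}}\pmod\ell.
\end{equation}
Write
\[
A-\tfrac13\eta K=\frac1u+\sum_{j\geq1\text{ odd}}C_j\frac{u^j}{j!},
\qquad C_j=A_j-\tfrac13\eta\,(-D)^{\frac{j-1}2}f.
\]
From \eqref{eq:Aj}, \eqref{eq:bern} and Fermat's little theorem we see that
$C_j$ is $\ell$-integral for $j\leq\ell-4$, that $\ell C_{\ell-2}\equiv1$, and
that $A_\ell\equiv A_1\pmod\ell$. By \eqref{eq:andrews} and \eqref{eq:fl}, the
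last congruence gives
\[
C_\ell\equiv\tfrac13f_\ell-\tfrac12E_2\pmod\ell.
\]

Now take the coefficient of $u^\ell$ in \eqref{eq:hdef} and multiply it by
$\ell!$. The coefficients of $e^{E_2u^2/2}$ through $u^{\ell+1}$ are
$\ell$-integral, because $(\ell+1)/2<\ell$. So every term is $\ell$-integral,
and only those containing $C_\ell$ and $C_{\ell-2}$ survive modulo $\ell$:
\[
\ell!\,h_{\ell+1}\equiv C_\ell+\frac{\ell(\ell-1)}2E_2C_{\ell-2}
\equiv\tfrac13f_\ell-E_2\pmod\ell.
\]
Since $E_2\equiv E_{\ell+1}$, we have shown that
\begin{equation}\label{eq:explicit}
f_\ell\equiv3\left(\ell!\,h_{\ell+1}+E_{\ell+1}\right)\pmod\ell.
\end{equation}
The right side lies in $M_{\ell+1}$ by Proposition~\ref{prop:modular}. Its
constant term $c$ is divisible by $\ell$, as the term $n=-1$ in \eqref{eq:fl}
vanishes. Subtracting $cE_{\ell+1}$ produces a cusp form with reduction
$\overline{f_\ell}$.
\end{proof}

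As an illustration, \eqref{eq:rec} gives
\[
h_4=-\tfrac{29}{180}E_4,\qquad 5!\,h_6=-\tfrac{488}{63}E_6,\qquad
7!\,h_8=-\tfrac{2207}{30}E_8.
\]
The last two constants are congruent to $-1$ modulo $5$ and $7$ respectively,
so \eqref{eq:explicit} gives $\overline{f_5}=0$ and $\overline{f_7}=0$, as it
must.

\section{Deduction of Theorem~\ref{thm:garvan}}

We use an observation from \cite[\S2]{Wang} in place of the filtration
argument of \cite{AK}. Let $U_\ell$ send $\sum b(n)q^{n/24}$ to
$\sum b(\ell n)q^{n/24}$. Insert
$\eta=\sum_{t\geq1}\pfrac{12}tq^{t^2/24}$ into \eqref{eq:fl}. If
$\ell\mid n+t^2$ and $\ell\nmid t$, then $\pfrac{-n}\ell=1$, and the
corresponding term vanishes. So only the terms with $\ell\mid t$ and
$\ell\mid n$ contribute to $f_\ell|U_\ell$, and
\begin{equation}\label{eq:U}
f_\ell|U_\ell\equiv\pfrac{12}\ell\eta(\ell z)\cdot(f|U_\ell)
\equiv-12\pfrac{12}\ell\eta^\ell\sum\spt\pfrac{\ell n+1}{24}q^{\frac n{24}}
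\pmod\ell.
\end{equation}
On $S_{\ell+1}$ the operator $U_\ell$ agrees modulo $\ell$ with the $\ell$-th
Hecke operator. By Theorem~\ref{thm:main}, the reduction of \eqref{eq:U}
therefore lies in $\overline S_{\ell+1}$. It vanishes to order at least
$(\ell+r_\ell)/24$, since only positive $n\equiv r_\ell\pmod{24}$ occur in the
sum. An element of $\overline M_k$ with zero constant term belongs to
$\overline\eta^{\,24}\overline M_{k-12}$. Applying this repeatedly places the
reduction of \eqref{eq:U} in
\[
\overline\eta^{\,\ell+r_\ell}\,\overline M_{\ell+1-\frac{\ell+r_\ell}2},
\]
and division by $\overline\eta^{\,\ell}$ completes the proof. \qed

\section{Deduction of Theorem~\ref{thm:density}}

Here we need one more published result: $U_\ell$ is injective on
$\overline S_{\ell+1}$, since its eigenvalues there are $\pm1$
\cite[Th\'eor\`eme 11 and its corollary]{Ser}. If \eqref{eq:cong} holds, then
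\eqref{eq:U} gives $\overline{f_\ell}|U_\ell=0$, and Theorem~\ref{thm:main}
forces $\overline{f_\ell}=0$.

In that case \eqref{eq:fl} shows that $\ell\mid a(n)$ whenever
$\pfrac{-n}\ell\neq1$. Choose distinct primes $p_1,\dots,p_N$ congruent to $23$
modulo $24$. Each $a(p_j)$ is negative, and in particular nonzero. Hence all
but finitely many of the primes $\ell$ satisfying \eqref{eq:cong} have
$\pfrac{-p_j}\ell=1$ for every $j$. By quadratic reciprocity and the prime
number theorem for arithmetic progressions, these conditions define a set of
primes of density $2^{-N}$. Since $N$ is arbitrary, the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{AK}
S.~Ahlgren and B.~Kim, \emph{Congruences for a mock modular form on $\SL_2(\Z)$
and the smallest parts function}, J. Number Theory \textbf{189} (2018), 81--89;
arXiv:1706.07453.

\bibitem{And}
G.~E. Andrews, \emph{The number of smallest parts in the partitions of $n$},
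J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{AG}
A.~O.~L. Atkin and F.~G. Garvan, \emph{Relations between the ranks and cranks
of partitions}, Ramanujan J. \textbf{7} (2003), 343--366.

\bibitem{Bri1}
K.~Bringmann, \emph{On the explicit construction of higher deformations of
partition statistics}, Duke Math. J. \textbf{144} (2008), 195--233.

\bibitem{Bri2}
K.~Bringmann, \emph{Taylor coefficients of non-holomorphic Jacobi forms and
applications}, arXiv:1707.02703.

\bibitem{BGM}
K.~Bringmann, F.~Garvan, and K.~Mahlburg, \emph{Partition statistics and
quasiharmonic Maass forms}, Int. Math. Res. Not. IMRN (2009), no.~1, 63--97.

\bibitem{BPI}
K.~Bringmann, B.~V. Pandey, and J.-W. van Ittersum, \emph{Eisenstein-type
series associated to partition ranks}, arXiv:2504.07713.

\bibitem{BZ}
K.~Bringmann and S.~Zwegers, \emph{Rank-crank type PDE's and non-holomorphic
Jacobi forms}, Math. Res. Lett. \textbf{17} (2010); arXiv:0807.3603.

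\bibitem{Gar1}
F.~G. Garvan, \emph{Congruences for Andrews' smallest parts partition function
and new congruences for Dyson's rank}, Int. J. Number Theory \textbf{6} (2010),
281--309.

\bibitem{Gar2}
F.~G. Garvan, \emph{Congruences for Andrews' spt-function modulo powers of $5$,
$7$ and $13$}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4847--4873.

\bibitem{IR}
K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number
theory}, 2nd ed., Graduate Texts in Mathematics, vol.~84, Springer, 1990.

\bibitem{JJ}
S.~Jin and S.~Jo, \emph{The $k$-rank Appell equation: uniqueness and harmonic
Maass lifts}, arXiv:2608.26617.

\bibitem{Mer}
M.~H. Mertens, \emph{Eichler--Selberg type identities for mixed mock modular
forms}, Adv. Math. \textbf{301} (2016), 359--382.

\bibitem{Rol}
L.~Rolen, \emph{Class polynomial obstructions to canonical congruences for the
smallest parts function}, arXiv:2610.27145.

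\bibitem{Ser}
J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture
Notes in Math., vol.~350, Springer, 1973, pp.~191--268.

\bibitem{Wang}
W.~Wang, \emph{Explicit constructions for Ramanujan-type congruences},
arXiv:2606.19008.

\bibitem{Zag1}
D.~Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad.
Sci. Math. Sci. \textbf{104} (1994), 57--75.

\bibitem{Zag2}
D.~Zagier, \emph{Elliptic modular forms and their applications}, The 1-2-3 of
modular forms, Springer, 2008, pp.~1--103.

\bibitem{Zag3}
D.~Zagier, \emph{Ramanujan's mock theta functions and their applications (after
Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009), 143--164.

\bibitem{Zwe}
S.~Zwegers, \emph{Rank-crank type PDE's for higher level Appell functions},
Acta Arith. \textbf{144} (2010); arXiv:0908.4007.

\end{thebibliography}

\end{document}
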